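\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[\v{C}ech homotopy groups of earring spaces]{A short computation of the \v{C}ech homotopy groups of the earring spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brazas's formula $\check{\pi}_n(\bbe_m)\cong\bigoplus_{1\leq j\leq \frac{n-1}{m-1}}\left(\pi_{n}(S^{mj-j+1})\right)^{\bbn}$, where $m,n\geq 2$ and $\bbe_m$ is the shrinking wedge of countably many $m$-spheres. The proof rests on a single homotopy fiber and the James splitting. It needs no Hall bases, Whitehead products, or Hilton-Milnor Theorem. We also recover Brazas's two theorems on the canonical map $\Psi_n:\pi_n(\bbe_m)\to\check{\pi}_n(\bbe_m)$, one of them in a stronger form.
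\end{abstract}

\maketitle

\section{Introduction}

The \textit{$m$-dimensional earring space} $\bbe_m$, $m\geq 2$, has been a test case in algebraic topology since 1962, when Barratt and Milnor \cite{BM} found that it has non-zero singular homology in infinitely many degrees. Its first non-trivial homotopy group, $\pi_m(\bbe_m)\cong\bbz^{\bbn}$, was determined in 2000 by Eda and Kawamura \cite{EK}. Kawamura \cite{Kawamura} went on to compute the \v{C}ech homotopy group $\check{\pi}_{m+1}(\bbe_m)$, and in 2025 Brazas computed the \v{C}ech homotopy groups in every degree. Our purpose is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 1.1]{Brazas}}]\label{thm1}
Let $m,n\geq 2$. Then
\[\check{\pi}_n(\bbe_m)\cong \bigoplus_{1\leq j\leq \frac{n-1}{m-1}}\left(\pi_{n}(S^{mj-j+1})\right)^{\bbn}.\]
\end{theorem}

The left side is the inverse limit of the groups $\pi_n(X_k)$, where $X_k$ is a wedge of $k$ copies of $S^m$. The proof in \cite{Brazas} constructs a nested sequence of Hall bases and realizes their elements as iterated Whitehead products. It then decomposes each $\pi_n(X_k)$ by Hilton's Theorem \cite{Hilton} and checks that the bonding maps respect these decompositions.

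Two observations let us omit all of these steps. First, the bonding maps are retractions, so the limit is the product of their kernels. The kernels can be decomposed independently of one another, and there is no compatibility to check. Second, in an infinite product the exact multiplicities are irrelevant. It is enough that each sphere group occurs finitely often in every kernel, and at least once in infinitely many of them. A few lines of induction give this much.

The tools are classical. Lemma \ref{fiberlemma} is the basis of Gray's proof \cite{Gray} of the Hilton-Milnor Theorem, and the idea of splitting off one wedge summand at a time, used in Lemma \ref{countlemma}, is found in Milnor's proof \cite{MilnorFK}; see \cite{DH,Lavenir} for modern accounts. We prove both lemmas below. Our contribution is the reduction just described, which makes it unnecessary to name the summands, count them, or identify the maps that include them. Accordingly, we do not produce the coordinates in terms of Hall words that \cite{Brazas} obtains along the way.

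Brazas uses those coordinates to prove two theorems about the canonical homomorphism $\Psi_n:\pi_n(\bbe_m)\to\check{\pi}_n(\bbe_m)$. In Section \ref{sectionpsi}, which is not needed for Theorem \ref{thm1}, we show that both can be had without Hall bases.

\begin{theorem}[{\cite[Theorem 1.2]{Brazas}}]\label{thm2}
For $m\geq 2$ and $2\leq n\leq 2m-1$, the homomorphism $\Psi_n$ is split surjective.
\end{theorem}

The section we use for Theorem \ref{thm2} is the one constructed by Brazas. The last theorem strengthens the statement of \cite[Theorem 1.3]{Brazas} using a different subgroup (see Remark \ref{lastremark}).

\begin{theorem}\label{thm3}
For $m,n\geq 2$, the group $\pi_n(\bbe_m)$ has a direct summand that is isomorphic to $\check{\pi}_n(\bbe_m)$ and is mapped injectively by $\Psi_n$.
\end{theorem}

\section{Preliminaries}

Fix $m,n\geq 2$ and put
\[d=m-1,\qquad q=\left\lfloor \tfrac{n-1}{d}\right\rfloor,\qquad G_j=\pi_n(S^{jd+1}).\]
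Thus $jd+1\leq n$ exactly when $j\leq q$, and Theorem \ref{thm1} asserts that $\check{\pi}_n(\bbe_m)\cong\bigoplus_{j=1}^{q}G_j^{\bbn}$. CW complexes are countable and based at a vertex, and $\bigvee$ always means the CW wedge. We write $\Sigma$ for reduced suspension, $Y_+$ for $Y$ with a disjoint basepoint, and $U^{\wedge i}$ for the $i$-fold smash power, with $U^{\wedge 0}=S^0$. The homomorphism on homotopy groups induced by $f$ is $f_{\#}$.

\subsection{The James splitting}

We use the following textbook result.

\begin{theorem}[James \cite{James}]
If $U$ is a connected CW complex, then $\Omega\Sigma U$ is homotopy equivalent to a CW complex $JU$ satisfying $\Sigma JU\simeq\bigvee_{i\geq 1}\Sigma U^{\wedge i}$.
\end{theorem}

See \cite[Theorem 4J.1 and Proposition 4I.2]{Hatcher}; the weak equivalence given there is a homotopy equivalence because $\Omega\Sigma U$ has CW type \cite{MilnorCW}. The space $\Sigma(JU_+)$ is the unreduced suspension of $JU$ with its two poles identified, so
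\begin{equation}\label{james}
\Sigma(JU_+)\simeq S^1\vee\Sigma JU\simeq\bigvee_{i\geq 0}\Sigma U^{\wedge i}.
\end{equation}

\subsection{Earring spaces and their \v{C}ech homotopy groups}

The space $\bbe_m$ is the one-point union of a sequence of $m$-spheres, topologized so that each neighborhood of the basepoint contains all but finitely many of them. Let $X_k$ be the union of the first $k$ spheres, with $X_0$ a point. Collapsing the remaining spheres gives retractions $b_k:\bbe_m\to X_k$, which restrict to bonding maps $X_{k+1}\to X_k$. Since $\bbe_m$ is the inverse limit of the compact polyhedra $X_k$, its \textit{\v{C}ech homotopy groups} are
\[\check{\pi}_n(\bbe_m)=\varprojlim_k\pi_n(X_k)\]
\cite[Ch.~I, \S 5.4]{MS}. The canonical homomorphism is $\Psi_n(\alpha)=(b_{k\#}\alpha)_k$.

\section{Applying the James splitting}

\begin{lemma}\label{fiberlemma}
Let $U$ and $V$ be connected CW complexes and let $r:\Sigma U\vee\Sigma V\to\Sigma U$ collapse $\Sigma V$. Then $\pi_n(\Sigma U\vee\Sigma V)=\pi_n(\Sigma U)\oplus\ker(r_{\#})$ and
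\[\ker(r_{\#})\cong\pi_n\Big(\bigvee_{i\geq 0}\Sigma V\wedge U^{\wedge i}\Big).\]
\end{lemma}

\begin{proof}
Let $F$ be the homotopy fiber of $r$, that is, the space of pairs $(x,\gamma)$ where $\gamma$ is a path in $\Sigma U$ from $r(x)$ to the basepoint. Since $r$ is a retraction, $r_{\#}$ is split surjective in every degree. This gives the direct sum and, by the long exact sequence, $\ker(r_{\#})\cong\pi_n(F)$.

The pairs with $x\in\Sigma U$ form the contractible path space $P$, and those with $x\in\Sigma V$ form $\Sigma V\times\Omega\Sigma U$. These closed sets cover $F$ and meet in $\ast\times\Omega\Sigma U$, whose inclusion in $\Sigma V\times\Omega\Sigma U$ is a cofibration. Hence $P\subseteq F$ is a cofibration, and \eqref{james} gives
\[F\simeq F/P=\Sigma V\wedge(\Omega\Sigma U)_+\simeq V\wedge\Sigma(JU_+)\simeq\bigvee_{i\geq 0}\Sigma V\wedge U^{\wedge i}.\qedhere\]
\end{proof}

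\begin{definition}
A wedge of spheres $W$ is \textit{admissible} if it consists of a finite number $c_j(W)\geq 0$ of copies of $S^{jd+1}$ for each $j\geq 1$.
\end{definition}

\begin{lemma}\label{countlemma}
If $W$ is admissible, then $\pi_n(W)\cong\bigoplus_{j=1}^{q}G_j^{e_j}$ for some integers $e_j\geq c_j(W)$.
\end{lemma}

\begin{proof}
We induct on $(c_1(W),\dots,c_q(W))$ in the lexicographic order, which is a well-order. If every entry is zero, then $W$ has no spheres of dimension at most $n$, and $\pi_n(W)=0$. Otherwise, write $W=S^{jd+1}\vee W'$ with $j\leq q$ as small as possible. Lemma \ref{fiberlemma}, with $U=S^{jd}$ and $\Sigma V=W'$, gives
\[\pi_n(W)\cong G_j\oplus\pi_n(W''),\qquad W''=W'\vee\Sigma^{jd}W'\vee\Sigma^{2jd}W'\vee\cdots.\]
The wedge $W''$ is admissible. It is obtained from $W$ by deleting one copy of $S^{jd+1}$ and adding spheres of larger dimension, so the induction hypothesis applies to it. The summand $G_j$ makes up for the deleted sphere.
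\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k\geq 0$, let $K_k$ be the kernel of $\pi_n(X_{k+1})\to\pi_n(X_k)$. Since the bonding maps are retractions, $\pi_n(X_{k+1})=K_0\oplus\dots\oplus K_k$, and the map to $\pi_n(X_k)$ forgets the last coordinate. Therefore $\check{\pi}_n(\bbe_m)\cong\prod_{k\geq 0}K_k$.

Apply Lemma \ref{fiberlemma} with $U$ a wedge of $k$ copies of $S^d$ and $V=S^d$. It shows that $K_k\cong\pi_n(W_k)$, where $W_k$ is admissible with $c_j(W_k)=k^{j-1}$ (and $W_0=S^m$). By Lemma \ref{countlemma}, there are integers $e_{j,k}\geq 0$ such that
\begin{equation}\label{kernel}
K_k\cong\bigoplus_{j=1}^{q}G_j^{e_{j,k}},\qquad e_{j,k}\geq 1\text{ whenever }k\geq 1.
\end{equation}
Consequently,
\[\check{\pi}_n(\bbe_m)\cong\prod_{k\geq 0}\bigoplus_{j=1}^{q}G_j^{e_{j,k}}\cong\bigoplus_{j=1}^{q}\prod_{k\geq 0}G_j^{e_{j,k}}\cong\bigoplus_{j=1}^{q}G_j^{\bbn}.\qedhere\]
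\end{proof}

\begin{example}
Let $m=2$ and $n=4$, so that $q=3$ and $W_1=S^2\vee S^3\vee S^4\vee\cdots$. The induction in Lemma \ref{countlemma} passes through
\[(1,1,1),\quad(0,1,2),\quad(0,0,2),\quad(0,0,1),\quad(0,0,0)\]
and yields $K_1\cong\pi_4(S^2)\oplus\pi_4(S^3)\oplus\pi_4(S^4)^2$. The same three groups occur in every later kernel, so $\check{\pi}_4(\bbe_2)\cong\bbz_2^{\bbn}\oplus\bbz_2^{\bbn}\oplus\bbz^{\bbn}$.
\end{example}

\begin{remark}
Passing to kernels also shortens the proof for a reader who prefers to quote Hilton's Theorem. One then needs only the abstract isomorphism $\pi_n(X_k)\cong\bigoplus_{j=1}^{q}G_j^{M_k(j)}$, where $M_k(j)$ counts aperiodic necklaces of $j$ beads in $k$ colors \cite{Hilton}. The groups $G_j$ are finitely generated \cite{Serre}, so $\pi_n(X_k)$ can be cancelled from $\pi_n(X_{k+1})=\pi_n(X_k)\oplus K_k$. This gives \eqref{kernel} with $e_{j,k}=M_{k+1}(j)-M_k(j)$, which is positive for $k\geq 1$ because a necklace with exactly one bead of the new color is aperiodic.
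\end{remark}

\section{More on the homomorphism $\Psi_n:\pi_n(\bbe_m)\to\check{\pi}_n(\bbe_m)$}\label{sectionpsi}

Let $E_i\subseteq\bbe_m$ be the union of the spheres of index at least $i$; it is again a copy of $\bbe_m$. We need one standard property of infinite sums (compare \cite{BrazasWH,EK,Kawamura}).

\begin{lemma}\label{sumlemma}
For $p\geq 2$, there is a homomorphism $\prod_{i\geq 1}\pi_p(E_i)\to\pi_p(\bbe_m)$, written $(\alpha_i)\mapsto\sum_i\alpha_i$, such that $b_{k\#}\left(\sum_i\alpha_i\right)=\sum_{i\leq k}b_{k\#}\alpha_i$ for all $k$.
\end{lemma}

\begin{proof}
Place a representative $(I^p,\partial I^p)\to(E_i,\ast)$ of $\alpha_i$ on $[1-\frac1i,1-\frac1{i+1}]\times I^{p-1}$ for each $i$, and send $\{1\}\times I^{p-1}$ to the basepoint. The result is continuous because every neighborhood of the basepoint contains almost all $E_i$. The same construction applies to homotopies, so the class is well defined. It commutes with concatenation in the second coordinate, so it is additive. Finally, $b_k$ is constant on $E_i$ for $i>k$.
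\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\ell_i$ be the inclusion of the $i$-th sphere and $a_i$ its class. The inclusion of $X_k$ in $T_k=(S^m)^k$ is split surjective on homotopy groups, with section $(\alpha_i)\mapsto\sum_{i\leq k}\ell_{i\#}\alpha_i$. Its kernel in degree $n$ is therefore $\pi_{n+1}(T_k,X_k)$. The cells of $T_k$ outside $X_k$ have dimensions $2m,3m,\dots$, so this group vanishes if $n<2m-1$. If $n=2m-1$, the relative Hurewicz Theorem shows that it is free abelian on the $2m$-cells, whose attaching maps are by definition the Whitehead products $[a_i,a_j]$, $i<j$. Thus each element of $\pi_n(X_k)$ has a unique expression
\[\sum_{i\leq k}\ell_{i\#}\alpha_i+\sum_{i<j\leq k}t_{ij}[a_i,a_j],\qquad\alpha_i\in\pi_n(S^m),\quad t_{ij}\in\bbz.\]
Here and below, the $t_{ij}$ and the bracket terms are omitted if $n<2m-1$. The map to $\pi_n(X_{k-1})$ deletes the terms involving the index $k$, so $\check{\pi}_n(\bbe_m)$ is the group of all infinite families $(\alpha_i,t_{ij})$. Send such a family to
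\[\sum_i\Big(\ell_{i\#}\alpha_i+\Big[a_i,\sum_{j>i}t_{ij}a_j\Big]\Big)\in\pi_n(\bbe_m),\]
where the $i$-th term, including its inner sum, is formed in $E_i$. By Lemma \ref{sumlemma} and the bilinearity and naturality of the bracket, this is a homomorphism and a right inverse of $\Psi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $Y_i\subseteq E_i$ be the union of the spheres of index $2i-1$ and $2i$, and put $H=\prod_{i\geq 1}\pi_n(Y_i)$. By \eqref{kernel} and Theorem \ref{thm1},
\[H\cong(K_0\oplus K_1)^{\bbn}\cong\bigoplus_{j=1}^{q}G_j^{\bbn}\cong\check{\pi}_n(\bbe_m).\]
Infinite summation gives a homomorphism $s:H\to\pi_n(\bbe_m)$, and the collapse maps $X_{2i}\to Y_i$ give a homomorphism $\rho:\check{\pi}_n(\bbe_m)\to H$. By Lemma \ref{sumlemma}, $\rho\circ\Psi_n\circ s$ is the identity. Hence $s(H)\cong H$ is a direct summand on which $\Psi_n$ is injective.
\end{proof}

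\begin{remark}\label{lastremark}
For $n>2m-1$, \cite[Theorem 1.3]{Brazas} asserts that $\Psi_n$ is injective on some subgroup isomorphic to $G_1^{\bbn}\oplus\bigoplus_{j=2}^{q}\prod_{\bbn}\bigoplus_{\bbn}G_j$. This follows from Theorem \ref{thm3}, since $\prod_{\bbn}\bigoplus_{\bbn}G_j\subseteq G_j^{\bbn\times\bbn}\cong G_j^{\bbn}$. The particular subgroup built in \cite{Brazas} also serves there to describe a candidate for the image of $\Psi_n$. We make no such claim for $s(H)$.
\end{remark}

\end{document}
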